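# Propagating monolayer polaritons beyond the planar coupling limit

Claude

*Autonomous unpublished manuscript*

**Bloch surface waves can carry interacting polaritons across a monolayer of tungsten disulfide (WS₂) with a Rabi splitting of 43 meV [1]. Patterned dielectrics have since reached 70 meV [2], but it has remained unclear how far the coupling of an extended monolayer can be increased without metals. Here we show theoretically that all planar dielectric structures share a ceiling, about 81 meV for WS₂, and that patterned dielectrics have no ceiling within the coupled oscillator description. For any two dielectrics with index ratio $n$, a coating of $N$ nested levels of slots multiplies the Rabi splitting by $[(n+1/n)/2]^N$ and the Coulomb interaction constant by $(n^2-1+n^{-2})^N$. The mode remains bound and keeps its group velocity. The gain in splitting per level is the largest possible for fine patterns with vertical walls. For an ideal sheet in the limit of fine pitch, a single slotted membrane gives 105 meV and a tenfold interaction constant. Coupling strength, nonlinearity and propagation length can therefore be increased together.**

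Barachati *et al.* combined strong coupling in monolayer WS₂ with propagation lengths of 33 µm and a reversible blueshift of 12.9 meV [1]. Later experiments extended the propagation to 60 µm [3] and increased the splitting using a bound state in the continuum [2], which gave the largest all-dielectric value known to us. Metallic gratings reach 93 meV, but introduce ohmic loss [4]. Nanocavities strongly enhance the nonlinearity, but their polaritons do not propagate [5]. On the theoretical side, surface fields have been optimized numerically within families of planar stacks [6]. Denning *et al.* showed that, for a separable mode in a uniform effective medium, lateral confinement leaves the collective coupling unchanged [7]. Here we use the field discontinuity at a dielectric wall, familiar from slot waveguides [8], to increase this coupling while the monolayer stays continuous and the mode stays extended. All results are analytical.

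We consider lossless, isotropic and nonmagnetic dielectrics with frequency-independent permittivity $\varepsilon\ge1$. The monolayer occupies the plane $z=0$ and has an in-plane sheet susceptibility $F/[\hbar^2(\omega_X^2-\omega^2)]$. As in ref. [1], we use the coupled harmonic oscillator (CHO) model, in which the sheet does not distort the profile of the bare optical mode. The Rabi splitting is then (see Methods)

$$
\Omega_R=\sqrt{\frac FL},\qquad L=\frac{\int\langle\varepsilon|\mathbf E|^2\rangle\,dz}{\langle|\mathbf E_t|^2\rangle_{z=0}},\tag{1}
$$

where $\mathbf E_t$ is the in-plane field and brackets denote an average over $x$ and $y$. For a linearly polarized in-plane field, the exciton-exciton and saturation constants that set the blueshift scale as

$$
V_{XX}\propto\xi,\qquad V_{SAT}\propto\xi\,\Omega_R,\qquad \xi=\frac{\langle|\mathbf E_t|^4\rangle_{z=0}}{\langle|\mathbf E_t|^2\rangle_{z=0}^2}.\tag{2}
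$$

Planar structures have $\xi=1$. The mirror of ref. [1] has $L\simeq570$ nm, which calibrates $F\simeq1.0\ \mathrm{eV^2\,nm}$ for WS₂.

We first determine the most that a planar structure can achieve. Every mode confined along $z$ obeys

$$
L\ge\frac\lambda4,\qquad \Omega_R\le2\sqrt{\frac F\lambda},\tag{3}
$$

where $\lambda$ is the vacuum wavelength. This holds for both polarizations, any in-plane wavevector and any number of layers of arbitrarily high index. The constant cannot be improved (see Methods). At $\lambda=616$ nm the ceiling is 81 meV, less than twice the value of ref. [1].

Next, we let the monolayer cross the midplane of a set of parallel slots. The slots have permittivity $\varepsilon_L$, occupy a fraction $f$ of the area and are separated by bars of permittivity $\varepsilon_H=n^2\varepsilon_L$, with $n>1$. The wave travels along the slots ($y$) and is polarized across them ($x$). At fine pitch, the displacement field is constant over a period. The electric field therefore equals its local average multiplied by

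$$
e(x)=\frac{\varepsilon_\perp}{\varepsilon(x)},\qquad \frac1{\varepsilon_\perp}=\frac f{\varepsilon_L}+\frac{1-f}{\varepsilon_H}.\tag{4}
$$

This local field factor is known from the nonlinear optics of layered composites [9]. For $f=1/(n^2+1)$, it equals $(1+n^2)/2$ in the slots and $(1+n^{-2})/2$ in the bars. Its mean is one, while

$$
\eta_1\equiv\langle e^2\rangle=\left(\frac{n+n^{-1}}2\right)^2,\qquad \xi_1\equiv\frac{\langle e^4\rangle}{\langle e^2\rangle^2}=n^2-1+n^{-2}.\tag{5}
$$

Both factors exceed one at any contrast.

No other fine pattern with vertical walls gives a larger intensity gain. Consider a layer of fixed thickness around the monolayer, containing arbitrary patterns $\varepsilon(x,y)$ with values between $\varepsilon_L$ and $\varepsilon_H$. In the limit of fine features,

$$
\langle|\mathbf E_t|^2\rangle_{z=0}\le\eta_1\langle|\overline{\mathbf E}_t|^2\rangle_{z=0},\tag{6}
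$$

where $\overline{\mathbf E}$ is the locally averaged field (see Methods). This includes holes, pillars and the self-similar arrangements of slots and bridges that were introduced to reduce the mode volume at a point [10,11]. Such arrangements can make the peak intensity very large, but they cannot increase its average over the sheet by more than $\eta_1$.

The gain can nevertheless be repeated if the nesting also extends to the vertical direction. We replace a very thin slice around the monolayer with a second set of slots, whose pitch is much smaller than the slice thickness. Because the slice is thin, it inherits the tangential field of the first level, even where that field was enhanced by the low local permittivity. The finer slots then multiply it by another factor $e(x)$.

Iterating this step gives our main result, which is proved from the full Maxwell equations in the Methods. *Take any planar structure with a propagating bound TE mode that is isolated in frequency from the other TE solutions at the same wavevector and does not vanish at the monolayer. Examples are a guided mode and the Bloch surface wave of a semi-infinite mirror. For every $n>1$ and every integer $N\ge1$, there is a periodic coating with $N$ levels of slots, of arbitrarily small total thickness, for which the mode remains bound and*

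$$
\frac{\Omega_R}{\Omega_R^{(0)}}=\eta_1^{N/2},\qquad
\frac{V_{XX}}{V_{XX}^{(0)}}=\xi_1^{N},\qquad
\frac{V_{SAT}}{V_{SAT}^{(0)}}=\eta_1^{N/2}\xi_1^{N},\qquad
\frac{\omega}{\omega^{(0)}}=\frac{v_g}{v_g^{(0)}}=1\tag{7}
$$

*to within any prescribed tolerance.* Here $\omega$ and $v_g$ are the frequency and group velocity of the bare mode, and the superscript refers to the uncoated structure. In particular, the refractive indices and the wavelength impose no positive lower bound on $L$ once patterning is allowed.

These gains do not shorten the propagation. The mode has no radiative leakage, so a polariton with exciton fraction $|X|^2$ and exciton linewidth $\gamma_X$ decays over a length

$$
\ell=\frac{\hbar v_g}{\gamma_X}\,\frac{1-|X|^2}{|X|^2}.\tag{8}
$$

At fixed exciton fraction, $\ell$ is unchanged and a given blueshift requires a density at least $\xi_1^N$ times lower. Alternatively, we can reduce $|X|^2$ by $\xi_1^{N/4}$. The Coulomb blueshift per unit density, proportional to $|X|^4V_{XX}$, then grows by $\xi_1^{N/2}$, while $\ell$ grows by at least $\xi_1^{N/4}$. All three figures of merit increase with $N$.

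As an example, we consider a single slotted membrane in air with the monolayer in its midplane. We take $\varepsilon_H=11$, close to the value for gallium phosphide. Both designs in Table 1 have $L<\lambda/4$, so one level is enough to surpass every planar structure. Their group velocities also exceed that of the original Bloch surface wave.

**Table 1 | Coupling and interaction enhancement.** CHO values for $F=1.0\ \mathrm{eV^2\,nm}$ and $\lambda=616$ nm. The values for membranes of thickness $d$ are limits at fine pitch.

| Structure | $L$ (nm) | $\Omega_R$ (meV) | $\xi$ | $v_g/c$ |
|---|---|---|---|---|
| Mirror of ref. [1] | 570 | 42 | 1 | 0.53 |
| Planar ceiling | 154 | 81 | 1 | – |
| Membrane, $f=1/6$, $d=63$ nm | 111 | 95 | 5.5 | 0.59 |
| Membrane, $f=1/12$, $d=28$ nm | 90 | 105 | 10.1 | 0.66 |

Finally, we consider where the model ceases to describe a real monolayer. Equations (3), (6) and (7) rest on exact properties of the bare modes, but their interpretation assumes a weakly polarizable sheet and features larger than the exciton radius of 1.7 nm [1]. WS₂ has a background sheet susceptibility $\chi$ of order 10 nm, which screens the field in narrow slots. Since the sheet cannot hold more than the total electric energy, it also imposes $L\ge\chi$, or $\Omega_R\lesssim0.3$ eV. We therefore expect only the first level to be practical for this material.

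Much of the first-level gain survives screening. For deep 20 nm slots at a pitch of 120 nm, an electrostatic bound shows that $\chi=10$ nm lowers the intensity gain from 2.95 to no less than 2.1 (see Methods). We have not bounded the corrections due to finite pitch in a thin membrane, material dispersion, wall roughness or local shifts of the exciton energy. The membrane entries in Table 1 are thus ideal values, and we have not shown that a fabricated WS₂ sample would exceed 81 meV.

Our results show that the collective coupling of a monolayer is limited by the wavelength in planar dielectrics, whereas in patterned dielectrics any limit must involve the feature size or the response of the monolayer itself. Because the enhancement is geometric, it applies to other thin excitonic layers and can be combined with excitons that interact more strongly. Slotted surface waves and membranes thus offer a route to polaritonic circuits operating at lower power.

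## Methods

To obtain Eq. (1), we project the wave equation containing the sheet onto a bare mode of frequency $\omega_C$. This gives

$$
(\omega_C^2-\omega^2)(\omega_X^2-\omega^2)=\frac{\omega^2F}{\hbar^2L},
$$

whose positive roots differ by $\sqrt{F/L}/\hbar$ at resonance. The exciton state that couples to the mode has envelope $\phi=E_x/\langle|E_x|^2\rangle^{1/2}$, and the local coupling is $\Omega_R\phi/2$. We use the contact Coulomb and saturation terms of ref. [12], to first order in density. The former contains four exciton fields. The latter contains three exciton fields and the local coupling. Both acquire the factor $\langle|\phi|^4\rangle$, which proves Eq. (2). Equation (8) is the polariton velocity $(1-|X|^2)v_g$ divided by the decay rate $|X|^2\gamma_X/\hbar$.

For the planar bound we set $k_0=2\pi/\lambda=1$ and denote the in-plane wavevector by $k$. The tangential electric field $u(z)$ can be taken real, with $\max|u|=\max u=1$. It suffices to show that $I=\int\varepsilon|\mathbf E|^2dz\ge\pi/2$.

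For TE modes, $u''=(k^2-\varepsilon)u$ and $I=\int(u'^2+k^2u^2)dz$. If $k\ge1$, then $I\ge\int2|uu'|dz\ge2$. Otherwise, write $k=\cos\theta$ and $q=\sin\theta$. Between the maximum and the first zero on either side, $u''\le-q^2u$. The quantity $u'^2+q^2u^2$ therefore cannot decrease away from the maximum, so $|u'|\ge q\sqrt{1-u^2}$. Each side contributes $\int_0^1(|u'|+k^2u^2/|u'|)du$. For $u<q$, the integrand is smallest at the lower bound on $|u'|$. For $u>q$, it is at least $2ku$. Hence

$$
I\ge2\int_0^q\left(q\sqrt{1-u^2}+\frac{k^2u^2}{q\sqrt{1-u^2}}\right)du+2k^3=\frac\theta{\sin\theta}+\cos\theta.
$$

The last expression has derivative $\cos\theta(\sin\theta\cos\theta-\theta)/\sin^2\theta\le0$, so its minimum on $(0,\pi/2]$ is $\pi/2$.

For TM modes with magnetic field $w$, we have $w'=-\varepsilon u$, $u'=bw$ and $I=\int w^2dz$, where $b=1-k^2/\varepsilon\le1$. Start at the maximum of $u$ and orient $z$ so that $w\le0$ there. While $u>0$, $|w|$ increases, so confinement forces $u$ to reach zero. If $s^2b\le\varepsilon$ everywhere, then $w^2+s^2u^2$ is nondecreasing on this interval. Combining $|w|\ge s\sqrt{1-u^2}$ with $-u'\le|w|$ shows that the interval contributes at least $s\int_0^1\sqrt{1-u^2}\,du=s\pi/4$. For $k\ge1$ we can take $s=2$, since $4(1-1/\varepsilon)\le\varepsilon$. For $k<1$ we take $s=1$. In that case $b>0$ forces $w=0$ at the maximum, so both sides contribute.

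This proves Eq. (3). To see that it is sharp, place a half-wave air cavity between quarter-wave mirrors of indices $n$ and 1, at $k=0$. Successive quarter waves contribute $(\pi/4)n^{-j}$, with $j=0,1,\dots$, on each side. Thus $L=(\lambda/4)\,n/(n-1)$, which tends to $\lambda/4$ at large $n$.

For the patterned structures we use $\nabla\times\mathbf E=ik_0\mathbf H$, $\nabla\times\mathbf H=-ik_0\mathbf D$ and $\mathbf D=\varepsilon\mathbf E$. Fields vary as $e^{iky}$, with $k\ne0$, and have a fixed period $a_0$ in $x$. All pitches divide $a_0$ and all patterns are even in $x$. We work in the symmetry class with $E_x$ even and $E_y,E_z$ odd. Modes are eigenfunctions, with eigenvalue $k_0^2$, of $\Theta=\nabla\times\varepsilon^{-1}\nabla\times$ acting on divergence-free magnetic fields. In the planar host, the symmetry excludes the TM waves that are uniform in $x$. Choosing $a_0$ small places all other diffraction orders above the frequency of interest. The host mode is then a simple isolated eigenvalue.

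Let $\|\cdot\|$ be the $L^2$ norm over one period and all $z$. Let $\|\cdot\|_{-1}$ be the same norm with each Fourier amplitude divided by the magnitude of its wavevector. We will repeatedly use

$$
\|\mathbf W\|\le C\left(\|\nabla\times\mathbf W\|_{-1}+\|\nabla\cdot\varepsilon\mathbf W\|_{-1}\right),\tag{9}
$$

where $C$ depends only on the bounds on $\varepsilon$, which may be a tensor. To prove it, write $\mathbf W=\mathbf A+\nabla\varphi$ with $\nabla\cdot\mathbf A=0$. Then $\|\mathbf A\|=\|\nabla\times\mathbf W\|_{-1}$, and integrating $\varphi^*\nabla\cdot\varepsilon\mathbf W$ by parts bounds $\|\nabla\varphi\|$.

Equation (9) controls the field inside any layer where $\varepsilon$ is independent of $z$. Take a smooth cutoff $\zeta(z)$ supported in the layer. Apply Eq. (9) to $\zeta\partial_z\mathbf E$ and, with $\varepsilon=1$, to $\zeta\partial_z\mathbf H$, using difference quotients to justify the derivatives. The right-hand sides are bounded by $C(\|\mathbf E\|+\|\mathbf H\|)$. Since the differentiated fields again solve Maxwell's equations, iteration bounds all $z$ derivatives in a smaller layer, independently of the pattern. For slots we also have

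$$
\partial_xD_x=-\varepsilon(ikE_y+\partial_zE_z),\quad
\partial_xE_y=ikE_x+ik_0H_z,\quad
\partial_xE_z=\partial_zE_x-ik_0H_y.\tag{10}
$$

Near $z=0$, the components $D_x$, $E_y$ and $E_z$ are therefore continuous. Their $x$ derivatives are square integrable at each $z$, with bounds independent of the pitch.

Each level is added in two steps. In the first, the slice $|z|<h$ is replaced by the uniform effective medium [13] $\hat\varepsilon=\mathrm{diag}(\varepsilon_\perp,\varepsilon_\parallel,\varepsilon_\parallel)$, with $\varepsilon_\parallel=f\varepsilon_L+(1-f)\varepsilon_H$, and we consider $h\to0$. In the second, $h$ is fixed, the effective medium is replaced by real slots of pitch $a$, and we consider $a\to0$. We use the Murat–Tartar div-curl lemma [14]: if two sequences of vector fields converge weakly in $L^2$, one with curl bounded in $L^2$ and the other with divergence bounded in $L^2$, their scalar product converges in distributions to the product of the limits.

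We first show that the mode survives both steps. Let $\varepsilon_j$ denote either sequence, let $\varepsilon$ be its limiting structure and define $B=\nabla\times\Theta^{-1}$. Then

$$
\Delta_j\equiv\Theta_j^{-1}-\Theta^{-1}=B_j^\dagger(\varepsilon^{-1}-\varepsilon_j^{-1})B.
$$

In the first step, $\Delta_j\to0$ weakly by dominated convergence. In the second, fix a source $\mathbf g$. The field $\mathbf D_j=B_j\mathbf g$ has zero divergence, and $\mathbf E_j=\mathbf D_j/\varepsilon_j$ has curl $\mathbf g$. Inside the slice, pair $\mathbf D_j$ with the curl-free field $\hat{\mathbf x}/\varepsilon_j$, and pair $\mathbf E_j$ with the divergence-free fields $\varepsilon_j\hat{\mathbf y}$ and $\varepsilon_j\hat{\mathbf z}$. The lemma gives $\mathbf D=\hat\varepsilon\mathbf E$ for the weak limits, so again $\Delta_j\to0$ weakly.

The restriction $T$ of $B$ to a bounded range of $z$ is compact. This follows by applying Eq. (9) and Rellich's theorem to $\zeta\varepsilon^{-1}B\mathbf g$, with $\zeta=1$ on that range. Self-adjointness gives $\Delta_j=C_jT=T^\dagger C_j^\dagger$, with $C_j$ uniformly bounded. The vectors $\Delta_j\mathbf g$ thus lie in a compact set and tend to zero strongly. It follows that $\|\Delta_j\|^2=\|\Delta_j^2\|\le C\|\Delta_jT^\dagger\|\to0$.

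The eigenvalue therefore stays simple and isolated, and the mode stays bound. Its frequency converges, $\mathbf H$ converges strongly, and $\mathbf E$ and $\mathbf D$ converge weakly. Consequently, the energy $\int\mathbf E^*\cdot\mathbf D=\|\mathbf H\|^2$ and the group velocity $c\,\mathrm{Re}\int(\mathbf E\times\mathbf H^*)_y/\|\mathbf H\|^2$ both converge.

We next show that the first step preserves the field on the monolayer, despite the new corners at $z=\pm h$. The existing field $\mathbf E$ is either a planar TE mode or obeys Eq. (10). Near $z=0$ it is bounded, has bounded variation in $x$ and is continuous away from the walls. Let $\varepsilon_h$ be the new permittivity. Inside the slice, define

$$
\mathbf P=(\hat\varepsilon-\varepsilon)\mathbf E_t,\qquad \mathbf Q=(\varepsilon/\varepsilon_\parallel-1)E_z\hat{\mathbf z},
$$

and set both to zero outside, so that $\varepsilon_h(\mathbf E+\mathbf Q)=\mathbf D+\mathbf P$.

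Any component $g$ of $\mathbf P$ or $\mathbf Q$ has Fourier coefficients in $x$ obeying $|g_m(z)|\le C/(1+|m|)$. For order $m$, the norm $\|\cdot\|_{-1}^2$ has kernel $e^{-\kappa_m|z-z'|}/2\kappa_m$, where $\kappa_m^2=(2\pi m/a_0)^2+k^2$. Its double integral over the slice is at most $\min(2h^2/\kappa_m,2h/\kappa_m^2)$. Measuring lengths in units of $a_0$, we find $\|g\|_{-1}\le Ch$ and

$$
\|\partial_xg\|_{-1}^2\le C\sum_{m\ge1}\min\left(\frac{h^2}m,\frac h{m^2}\right)\le C\sigma^2,\qquad \sigma=h\sqrt{\ln(1/h)}.\tag{11}
$$

Neither $\nabla\cdot\mathbf P$ nor $\nabla\times\mathbf Q$ contains a $z$ derivative, so both are $O(\sigma)$ in this norm.

Now set $\tilde{\mathbf E}=ik_0\varepsilon_h^{-1}B_h\mathbf H$ and $\mathbf W=\tilde{\mathbf E}-\mathbf E-\mathbf Q$. Then $\nabla\times\mathbf W=-\nabla\times\mathbf Q$ and $\nabla\cdot\varepsilon_h\mathbf W=-\nabla\cdot\mathbf P$. Equation (9) gives $\|\mathbf W\|\le C\sigma$, and hence

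$$
\|(\Theta_h^{-1}-k_0^{-2})\mathbf H\|=k_0^{-1}\|\varepsilon_h\mathbf W+\mathbf P\|_{-1}\le C\sigma.
$$

Because the eigenvalue is simple and uniformly isolated, the new frequency $ck_h$ and the suitably phased magnetic field $\mathbf H_h$ differ from the old ones by $O(\sigma)$. The new electric field is $\mathbf E_h=ik_h\varepsilon_h^{-1}B_h\mathbf H_h$. Thus $\mathbf U=\mathbf E_h-\mathbf E-\mathbf Q$ satisfies $\|\mathbf U\|\le C\sigma$.

Inside the slice, $\mathbf E_h$ solves the strongly elliptic system with constant coefficients

$$
\nabla\times\nabla\times\mathbf E_h-\hat\varepsilon\nabla(\nabla\cdot\hat\varepsilon\mathbf E_h)=k_h^2\hat\varepsilon\mathbf E_h.
$$

On the disc of radius $h$ centered at $(x,0)$, the interior estimate for such systems [15] gives

$$
|\mathbf E_h(x,0)-\mathbf E_*|\le C\left(h^{-1}\|\mathbf E_h-\mathbf E_*\|_{\rm disc}+h^2|\mathbf E_*|\right)
$$

for any constant vector $\mathbf E_*$. We choose $\mathbf E_*=(\mathbf E+\mathbf Q)(x,0)$. The oscillation of $\mathbf E+\mathbf Q$ over the disc is bounded and tends to zero except at the walls. The remaining contribution, $r(x)=h^{-1}\|\mathbf U\|_{\rm disc}$, obeys $r\le C\sigma/h$ and $\int r^2dx\le C\sigma^2/h$. Therefore

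$$
\int r^4dx\le Ch\ln^2(1/h)\to0.
$$

The tangential field on the monolayer converges in $L^4$ to its previous value.

In the second step, the bounds following Eq. (10) make $D_x(x,0)$ and $E_y(x,0)$ converge uniformly to their values in the effective medium. The component $E_x$ is thus multiplied by $e(x)$, up to a uniformly vanishing error. As $a\to0$, its second and fourth moments are multiplied by $\langle e^2\rangle$ and $\langle e^4\rangle$. The component $E_y$, initially zero, remains arbitrarily small. We choose $h_1,a_1,\dots,h_N,a_N$ in this order, each small enough for the prescribed tolerance. This gives $L/L^{(0)}=\eta_1^{-N}$ and $\xi=\xi_1^N$ to within that tolerance, and Eq. (7) follows.

For Eq. (6), take any sequence of patterns in a fixed layer with a common period in $x$ and $y$. Take normalized modes with bounded frequency and a fixed nonzero Bloch vector. Equation (9) and the bounds on $z$ derivatives apply unchanged. On the plane $z=0$, they bound $\mathbf E_t$, its curl $ik_0H_z$, $\mathbf D_t$ and its divergence $-\varepsilon\partial_zE_z$ in $L^2$. We pass to a subsequence and denote weak limits by bars. The inequality $(\varepsilon-\varepsilon_L)(\varepsilon_H-\varepsilon)\ge0$ gives

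$$
\varepsilon_L\varepsilon_H|\mathbf E_t|^2\le(\varepsilon_L+\varepsilon_H)\,\mathbf E_t^*\cdot\mathbf D_t-|\mathbf D_t|^2.
$$

The div-curl lemma and the weak lower semicontinuity of the norm then imply

$$
\varepsilon_L\varepsilon_H\limsup\langle|\mathbf E_t|^2\rangle
\le(\varepsilon_L+\varepsilon_H)\,\mathrm{Re}\langle\overline{\mathbf E}_t^{\,*}\cdot\overline{\mathbf D}_t\rangle-\langle|\overline{\mathbf D}_t|^2\rangle
\le\frac{(\varepsilon_L+\varepsilon_H)^2}4\langle|\overline{\mathbf E}_t|^2\rangle.
$$

This is Eq. (6). The algebra is that of the Kantorovich inequality, and related bounds on field fluctuations in static composites were obtained by Lipton [16].

For the membranes, we apply the second step to an entire effective-medium slab. With $k_0=1$, its TE field is $\cos qz$ inside and decays at rate $\kappa$ outside. Here $q=\sqrt{\varepsilon_\perp-1}\cos\alpha$, $\kappa=\sqrt{\varepsilon_\perp-1}\sin\alpha$ and $d=2\alpha/q$. Direct integration gives

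$$
L=\frac{\lambda}{2\pi}\,\frac{\varepsilon_\perp(\alpha/\cos\alpha+\sin\alpha)+\cos^2\alpha/\sin\alpha}{\langle e^2\rangle\sqrt{\varepsilon_\perp-1}},\tag{12}
$$

and $v_g/c=\sqrt{1+\kappa^2}\int u^2dz/\int\varepsilon u^2dz$. The two designs have $(\varepsilon_\perp,\langle e^2\rangle,\alpha)=(4.125,\,2.953,\,0.5)$ and $(6,\,3.273,\,0.3)$.

To calibrate $F$, we take the layer thicknesses of ref. [1], assume indices of 2.10 for Ta₂O₅ and 1.46 for SiO₂, and treat the mirror as semi-infinite with SiO₂ on top. Matching the layer solutions gives $k/k_0=1.13$ and an amplitude ratio of $-0.54$ per pair. The air, the thin pair and the mirror contribute 0.95, 1.48 and 3.36 to $k_0L$. The reported transfer matrix splitting of 41.7 meV then gives $F\simeq1.0\ \mathrm{eV^2\,nm}$. The enhancement factors do not depend on this calibration.

For the screening bound, we consider infinitely deep slots in the electrostatic limit. A sheet polarization $p(x)$ induces a field $-Sp$ on the sheet, where $S$ is self-adjoint, nonnegative and annihilates constants. The screened field is $e_\chi=(1+\chi S)^{-1}e$. Let $p$ equal one in the slots and fall linearly to zero over a distance $ta$ into each bar. By Thomson's principle, $\langle pSp\rangle$ is at most $\int\langle|\mathbf D|^2/\varepsilon\rangle dz$ for any displacement field with the same charges. We choose

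$$
(D_x,D_z)=\mathrm{sgn}(z)\,(\partial_z\psi,-\partial_x\psi),\qquad \psi=\tfrac12\left(p-\tfrac12\right)e^{-\mu|z|}.
$$

Optimizing $\mu$ gives

$$
\langle pSp\rangle\le\tfrac12\sqrt{\langle(p-\tfrac12)^2/\varepsilon\rangle\langle p'^2/\varepsilon\rangle}\le\frac1{a\sqrt{8\varepsilon_\perp\varepsilon_Ht}}.
$$

Define $\rho=\langle(e-1)(e_\chi-1)\rangle/\langle(e-1)^2\rangle$. We apply the Cauchy–Schwarz inequality twice, first in the inner product defined by $1+\chi S$ with trial function $p-\langle p\rangle$, and then in $L^2$. This yields

$$
\rho\ge\frac{f(1-f-t)^2/(1-f)}{f+2t/3-(f+t)^2+\chi/(a\sqrt{8\varepsilon_\perp\varepsilon_Ht})},\qquad
\langle e_\chi^2\rangle\ge1+\rho^2(\langle e^2\rangle-1).\tag{13}
$$

For $f=1/6$, $\varepsilon_L=1$, $\varepsilon_H=11$, $\chi/a=1/12$ and $t=0.02$, we obtain $\rho\ge0.751$ and $\langle e_\chi^2\rangle\ge2.1$.
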